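\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{maindef}{Definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\End}{\operatorname{End}^*}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$KK$-bordisms and the smooth subalgebra]{$KK$-bordisms and the size of the smooth subalgebra}
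\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the $KK$-bordism groups of a dense subalgebra $\A$ of a separable $C^*$-algebra $A$ agree with Kasparov's groups. The bounded transform $\Omega^G_*(\A,B)\to KK^G_*(A,B)$ is shown to be an isomorphism for every second countable locally compact group $G$, provided $\A$ is a countable union of sets that are precompact in the strict topology. This extends the theorem of Deeley, Goffeng and Mesland for countably generated algebras, and it covers the Lipschitz functions vanishing at infinity on any separable locally compact metric space. The hypothesis holds precisely when the Baaj--Julg lifting theorem holds for $\A$. For trivial $G$ and arbitrary $\A$, the bounded transform is an isomorphism for all $B$ if and only if $\Omega_*(\A,-)$ is split exact.
\end{abstract}

\maketitle

\section{Introduction}

Baaj and Julg \cite{BJ} showed that classes in Kasparov's $KK$-theory can be represented by unbounded operators, modelled on Dirac operators. Such an operator has bounded commutators only with a dense subalgebra $\A$ of the $C^*$-algebra $A$, and $\A$ serves as a smooth structure. Hilsum \cite{Hil} introduced a notion of bordism for unbounded cycles. Deeley, Goffeng and Mesland \cite{DGM1} proved that the bordism classes form a group $\Omega_*(\A,B)$, which the bounded transform maps to Kasparov's group:
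$$\beta:\Omega_*(\A,B)\to KK_*(A,B).$$
In \cite{DGM2} they call $\A$ \emph{$\Omega_*$-admissible} if $\beta$ is an isomorphism for every $B$.

The main isomorphism theorem of \cite{DGM2} says that countably generated algebras are $\Omega_*$-admissible. Functional calculus and complex interpolation then yield further examples, namely Lipschitz functions on Lipschitz manifolds (the proof there treats compact ones) and smooth convolution algebras of \'etale groupoids \cite[Theorem 4, Sections 11 and 13]{DGM2}. The authors note that their argument extends to an action of a compact group, or of a discrete group acting trivially on $B$. The corresponding theorems for homotopy, due to Kaad \cite{Kaad} and van den Dungen--Mesland \cite{DM}, also assume countable generation once $\A$ is fixed. Some restriction is needed, as $\ell^1(\Z)\subseteq C(S^1)$ is not admissible \cite[Section 15]{DGM2}.

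Our aim is to remove the restriction on the group and to find the line between these positive and negative results.

\subsection{Main results and overview of the paper}

Throughout, $A$ is separable.

\begin{maindef}
A dense $*$-subalgebra $\A\subseteq A$ is \emph{strictly $\sigma$-compact} if it is a countable union of bounded sets $L_m$ such that $bL_m$ is norm precompact for every $b\in A$.
\end{maindef}

We may take the $L_m$ increasing and then replace $L_m$ by $L_m\cap L_m^*$. The condition thus says that $\A$ is a countable union of sets that are precompact in the strict topology of $\M(A)$. It involves no topology on $\A$.

\begin{main}\label{thmiso}
Let a second countable locally compact group $G$ act on $A$, and let $\A\subseteq A$ be an invariant, dense, strictly $\sigma$-compact $*$-subalgebra. For every $G$-$C^*$-algebra $B$, the bounded transform
$$\beta:\Omega^G_*(\A,B)\to KK^G_*(A,B)$$
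is an isomorphism.
\end{main}

All algebras listed in \cite[Theorem 4]{DGM2} satisfy the hypothesis, and so do many others.

\begin{maincor}\label{corex}
The following algebras are strictly $\sigma$-compact. They are therefore $\Omega_*$-admissible, and Theorem \ref{thmiso} applies to any action that preserves them.
\begin{enumerate}
\item $\Lip_0(X)=\Lip(X)\cap C_0(X)$, for any separable locally compact metric space $X$.
\item Dense $*$-subalgebras spanned by countably many norm precompact sets. These include countably generated algebras, Banach $*$-algebras with compact inclusion into $A$, and $C^\infty_c(\mathcal G)\subseteq C^*(\mathcal G)$ for second countable Lie groupoids $\mathcal G$.
\item $C_c(G)$ and the Beurling algebras $L^1(G,w)$ with $w\to\infty$, inside $C^*(G)$.
\item For $\A=\bigcup L_m$ as in Theorem \ref{thmiso}, any dense $*$-subalgebra of $A\rtimes G$ consisting of functions in $C_c(G,A)$, each with values in some $L_m$.
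\end{enumerate}
\end{maincor}

For $\ell^1(\Z,w)$ the condition $w\to\infty$ is also necessary (Example \ref{exbeurling}). In general, our hypothesis describes exactly the range of the Baaj--Julg lifting theorem. Call a Kasparov module $(E,F)$ \emph{normalized} if $F=F^*=F^{-1}$.

\begin{main}\label{thmlift}
For a dense $*$-subalgebra $\A\subseteq A$, the following are equivalent.
\begin{enumerate}
\item $\A$ is strictly $\sigma$-compact.
\item For every $B$ and every normalized Kasparov $(A,B)$-module $(E,F)$, there is an $(\A,B)$-cycle $(E,D)$ with $D$ invertible and $D|D|^{-1}=F$.
\end{enumerate}
\end{main}

One might expect admissibility to be equivalent to these conditions as well. This is false: every separable unital $C^*$-algebra is a quotient of an admissible Banach $*$-algebra (Example \ref{excone}). The exact criterion is homological, and is a converse to the exactness theorem in \cite[Section 14]{DGM2}.

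\begin{main}\label{thmchar}
For any dense $*$-subalgebra $\A\subseteq A$, the following are equivalent.
\begin{enumerate}
\item $\A$ is $\Omega_*$-admissible.
\item The functor $\Omega_*(\A,-)$ has six term exact sequences for semisplit extensions of separable $C^*$-algebras.
\item The functor $\Omega_*(\A,-)$ is split exact on separable $C^*$-algebras.
\end{enumerate}
\end{main}

We prove Theorem \ref{thmchar} only for the trivial group.

Section \ref{secprelim} fixes conventions, and Section \ref{secpath} constructs bordisms from paths of operators whose domains vary. Section \ref{secweights} introduces the main tool, which we call a weight. Weights are defined by operator inequalities, so they can be added without any commutation hypothesis. This is what lets us handle uncountably many generators and noncompact groups together. Theorem \ref{thmiso} is proved in Section \ref{seciso}, Corollary \ref{corex} in Section \ref{secex}, and Theorems \ref{thmlift} and \ref{thmchar} in Sections \ref{seclift} and \ref{secchar}.

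\subsection{Relation to earlier methods}

The plan of lifting an operator homotopy and then comparing different lifts of one phase is Kaad's \cite{Kaad}, and is also followed in \cite{DGM2}. Slowing the growth of an operator along a homotopy goes back to \cite{Kaad,DM}. Logarithmic dampening is due to Goffeng, Mesland and Rennie \cite{GMR}, and Masters and Rennie \cite{MR} use it to turn multiplicative perturbations into additive ones. A related local compactness condition on Lipschitz balls occurs in work of Latr\'emoli\`ere \cite{Lat}. Lemma \ref{lemhadwin} is in the spirit of Hadwin's asymptotic double commutant theorem \cite{Had}. Theorem \ref{thmchar} rests on Cuntz's picture of $KK$-theory \cite{Cu} and two theorems of Higson \cite{Hig1,Hig2}.

\section{Background on cycles and bordisms}\label{secprelim}

We fix $G$, $A$, $B$ and an invariant dense $*$-subalgebra $\A\subseteq A$. Nothing more is assumed about $\A$ until Section \ref{seciso}. Hilbert modules are countably generated and equivariant. They are graded in the even case and ungraded in the odd case, where parity conditions on operators are to be ignored. We write
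$$g(T)=gTg^{-1},\qquad \delta_{a,g}(T)=Ta-a\,g(T).$$
An operator $T\in\End(E)$ is \emph{locally compact} if $AT\subseteq\K(E)$. Let $\mathfrak D(E)$ be the unital $C^*$-algebra of those $T\in \End(E)$ such that, for all $a\in A$, the commutator $[T,a]$ is compact and $g\mapsto a(g(T)-T)$ is a norm continuous map into $\K(E)$. A \emph{Kasparov module} is given by an odd $F\in\mathfrak D(E)$ with $F-F^*$ and $F^2-1$ locally compact. It is \emph{degenerate} if all the compact operators in this definition vanish.

We use the equivariant cycles of \cite[Subsection 3.3]{DGM2}, a notion going back to Kucerovsky. A \emph{cycle} is a pair $(E,D)$, with $D$ odd, self-adjoint and regular, such that $(D+i)^{-1}$ is locally compact and:
\begin{itemize}
\item[($*$)] $\A$ and $G$ preserve $\Dom D$, and for $a\in\A$ the operators $\delta_{a,g}(D)$ extend to adjointable operators depending $*$-strongly continuously on $g$.
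\end{itemize}

Let $\partial=\dd/\dd t$. The \emph{cylinder operator} $\Psi(D)$ over a compact interval $I$ is the closure of $\sigma(\partial+\hat D)$ on $C_c^\infty(I^\circ)\odot\Dom\hat D\subseteq L^2(I)\otimes\hat E$. In the even case $\hat E=E$, $\hat D=D$ and $\sigma=i\gamma$, where $\gamma$ is the grading. In the odd case $\hat E=E\oplus E$, $\hat D=D\oplus(-D)$ and $\sigma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. In both cases $\sigma$ is a skew-adjoint unitary that anticommutes with $\hat D$.

A \emph{bordism} with boundary $(E,D)$ \cite[Section 5, Subsection 7.3]{DGM2} consists of a module $N$ of the opposite parity, an odd symmetric regular operator $T$ on $N$ satisfying ($*$), and a collar. The collar is an $A$- and $G$-invariant summand of $N$, identified equivariantly with $L^2[0,1]\otimes\hat E$. A function $\phi$ on $[0,1]$ acts by multiplication on the collar and by $\phi(1)$ on its complement. The requirements are:
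\begin{itemize}
\item after cutting off by any $\phi\in C_c^\infty(0,1)$, the operators $T$ and $\Psi(D)$ and their domains agree;
\item $\phi_1T\phi_2=0$ whenever $\phi_1\phi_2=0$;
\item for $\phi\in C^\infty_c(0,1]$ and $a\in\A$, we have $\phi\Dom T^*\subseteq\Dom T$, the commutator $[T,\phi a]$ is bounded, and $\phi a(1+T^*T)^{-1}$ is compact.
\end{itemize}

We rely on the following known results.
\begin{enumerate}
\item[(R1)] The operator $\Psi(D)$ is regular \cite[Theorem 1.18]{DGM1}, and it gives a bordism from $(E,D)$ to itself.
\item[(R2)] Bordism classes of cycles form an abelian group $\Omega^G_*(\A,B)$ under direct sum, and $\beta$ is a well defined natural homomorphism. For trivial $G$ these groups are covariant and Morita invariant in $B$. See \cite{Hil,DGM1} and \cite[Subsection 7.3, Section 9]{DGM2}.
\item[(R3)] Equality in $KK^G_*(A,B)$ is the equivalence relation generated by unitary equivalence, addition of degenerate modules and operator homotopy. See \cite[Theorem 19]{Ska}, \cite[Remarques 5.11(2)]{BS} and \cite[Proposition 3.8]{Ech}. The case of nonseparable $B$ reduces to the separable one, because any homotopy is induced from a separable invariant subalgebra of $B$.
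\item[(R4)] If $x^*x\le k$ in a $C^*$-algebra and $0<\alpha<1/2$, then $x=zk^\alpha$ with $\|z\|\le\|k\|^{1/2-\alpha}$ \cite[Proposition 1.4.5]{Ped}.
\end{enumerate}

In (R3) we may restrict to normalized modules. To see this, make $F$ a self-adjoint contraction by functional calculus of $(F+F^*)/2$, and pass to
\begin{equation}\label{dilation}
\begin{pmatrix}F&(1-F^2)^{1/2}\\(1-F^2)^{1/2}&-F\end{pmatrix}
\end{equation}
on $E\oplus(-E)$, with $A$ acting as zero on the second summand. This procedure preserves classes, sums, degeneracy and operator homotopies. It only adds a degenerate summand if $F$ was already normalized.

\begin{lemma}\label{lemfactor}
Let $(E,D)$ be a cycle. Put $R=(D+i)^{-1}$, or $R=D^{-1}$ if $D$ is invertible. For $a\in\A$ and $g\in G$ there are adjointable $c_a,c_g$ with $aR=Rc_a$ and $g(R)=Rc_g$. Moreover, $\|c_g\|$ is bounded on compact subsets of $G$.
\end{lemma}

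\begin{proof}
Take $c_a=a+[D,a]R$. The operator $c_g=R^{-1}g(R)$ is bounded by the closed graph theorem, and adjointable because it has a densely defined formal adjoint. The function $\|c_g\|=\|R^{-1}gR\|$ is submultiplicative. It is lower semicontinuous, as one sees by approximating $R^{-1}$ by bounded functions of $D$. By Baire's theorem it is bounded on an open set, hence on every compact set.
\end{proof}

\begin{lemma}\label{lembasic}
\begin{enumerate}
\item If $V$ is bounded, odd and self-adjoint, then $(E,D+V)$ is a cycle bordant to $(E,D)$.
\item A cycle on which $A$ acts as zero is nullbordant.
\item Every cycle is bordant to one with invertible operator.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), add $\tau(t)\sigma\hat V$ to $\Psi(D)$ on a long interval, where $\tau$ is smooth, equal to $0$ on the left collar and $1$ on the right collar. A bounded perturbation does not affect regularity, domains or local compactness. For (2), the countable direct sum of copies of the cycle is a cycle by Lemma \ref{lemfactor}, and it absorbs the given one. For (3), use (1) and (2) to pass to $\left(\begin{smallmatrix}D&1\\1&-D\end{smallmatrix}\right)$ on $E\oplus(-E)$, with $A$ acting on the first summand only. Its square is $1+D^2$.
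\end{proof}

\section{Bordisms from paths of inverses}\label{secpath}

Our paths of operators will lose almost all of their growth, so their domains are far from constant. The next result asks only for differentiability of the inverses.

\begin{theorem}\label{thmpath}
Let $(D_t)_{t\in[0,1]}$ define an invertible $(\A,C([0,1],B))$-cycle on $C([0,1],E)$, where the actions of $A$ and $G$ do not depend on $t$. Suppose that $t\mapsto D_t^{-1}$ is norm continuous on $[0,1]$, and is $C^1$ in norm on $(0,1]$ with bounded derivative. Then $(E,D_0)$ and $(E,D_1)$ are bordant.
\end{theorem}

\begin{proof}
Take $\ell$ large and a smooth $\tau:\R\to[0,1]$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[\ell-2,\infty)$. Put $R(t)=\hat D_{\tau(t)}^{-1}$. Since $\tau'$ vanishes wherever $\tau$ does, $R$ is $C^1$. We choose $\tau$ to vary so slowly that $\|\dot R\|\le1/2$.

The module $N_\infty=L^2(\R)\otimes\hat E$ is the interior tensor product of $C([0,1],\hat E)$ with $L^2(\R,B)$ along $f\mapsto f\circ\tau$. Hence $R$ is self-adjoint with dense range on $N_\infty$. By Lemma \ref{lemfactor}, $V=R^{-1}$ satisfies ($*$), and the elements of $\A$ and $G$ are bounded in its graph norm. Let $W=\Dom\partial\cap\Dom V$, with the complete norm $\|\partial\xi\|+\|V\xi\|$, and define the symmetric operator
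$$T_\infty=\sigma(\partial+V):W\to N_\infty.$$

\emph{Step 1: $T_\infty$ is self-adjoint and regular.} The operator $\partial$ is skew-adjoint and regular, and $R$ preserves its domain with $[\partial,R]=\dot R$. Put $P_\eps=(1+\eps\partial)^{-1}$, so that $[R,P_\eps]=\eps P_\eps\dot RP_\eps$. If $R\eta\in\Dom\partial$, then
$$\partial RP_\eps\eta=P_\eps\partial R\eta+(1-P_\eps)\dot RP_\eps\eta\to\partial R\eta\qquad(\eps\to0).$$
Thus $R\Dom\partial$ is dense in $W$. The identity
\begin{equation}\label{cross}
\langle\partial R\eta,\eta\rangle+\langle\eta,\partial R\eta\rangle=\langle\eta,\dot R\eta\rangle
\end{equation}
is clear for $\eta\in\Dom\partial$, so it holds whenever $R\eta\in\Dom\partial$. For $\xi\in W$ it gives
\begin{equation}\label{apriori}
\langle T_\infty\xi,T_\infty\xi\rangle\ge\langle\partial\xi,\partial\xi\rangle+\tfrac12\langle V\xi,V\xi\rangle .
\end{equation}
So $T_\infty$ is bounded below and has closed range.

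A submodule is dense if its image is dense in the Hilbert space localization at every state of $B$ \cite[Theorem 3.1]{KL}. In such a localization, let $\zeta$ be orthogonal to $(\partial R+1)\Dom\partial$. Then $R\zeta\in\Dom\partial$ and $\partial R\zeta=(1+\dot R)\zeta$. The proof of \eqref{cross} applies in the localization and yields $\langle\zeta,(2+\dot R)\zeta\rangle=0$, so $\zeta=0$. Therefore $T_\infty$ is bijective. Its inverse is bounded and symmetric, so $T_\infty$ is self-adjoint and regular.

\emph{Step 2: $\phi aT_\infty^{-1}$ is compact for $\phi\in C_c(\R)$ and $a\in A$.} By \eqref{apriori}, $VT_\infty^{-1}$ is bounded, and it is adjointable as in Lemma \ref{lemfactor}. Also $\|(1-P_\eps)T_\infty^{-1}\|\le\eps$. Hence $\phi aT_\infty^{-1}$ is the norm limit of $\phi P_\eps(aR)(VT_\infty^{-1})$. The function $aR$ is continuous, takes compact values and is constant near $\pm\infty$. It is therefore a uniform limit of sums of terms $\psi\otimes c$, with $\psi$ bounded and $c$ compact. Since $\phi P_\eps$ is compact on $L^2(\R)$, the claim follows.

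\emph{Step 3: restriction to $I=[0,\ell]$.} On $N=L^2(I)\otimes\hat E$, let $T$ be the closure of the restriction of $T_\infty$ to elements of $W$ with compact support in $I^\circ$. Bounded Lipschitz functions preserve $W$, with $[T_\infty,\phi]=\sigma\phi'$. If $\phi$ is compactly supported in $I^\circ$ and $\zeta\in\Dom T^*$, pairing with $W$ shows that $\phi\zeta\in\Dom T_\infty^*=W$. Hence $\phi\zeta\in\Dom T$.

To prove regularity, write $\tilde S=\left(\begin{smallmatrix}0&S^*\\S&0\end{smallmatrix}\right)$. A closed symmetric operator $S$ is regular if and only if $\tilde S$ is self-adjoint and regular \cite[Lemma 2.3]{KL}. Let $S_0=\Psi(D_0)$ and $S_2=\Psi(D_1)$ over $I$, and let $S_1=T_\infty$. Choose smooth real functions with $\phi_0^2+\phi_1^2+\phi_2^2=1$ on $I$, supported in $[0,2)$, $(0,\ell)$ and $(\ell-2,\ell]$, respectively. On cores one sees that $\phi_j$ maps $\Dom S_j$ into $\Dom T$ and $\Dom T$ into $\Dom S_j$, with $T\phi_j=\phi_jS_j+\sigma\phi_j'$. By duality the same holds for the adjoints. Therefore, for real $\lambda$,
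$$(\tilde T+i\lambda)\sum_j\phi_j(\tilde S_j+i\lambda)^{-1}\phi_j=1+O(|\lambda|^{-1}).$$
So $\tilde T+i\lambda$ is surjective for large $|\lambda|$, and $T$ is regular.

Condition ($*$) passes from $V$ to $T$, since $\A$ and $G$ are bounded on $W$ and preserve supports. As $\Dom T\subseteq W$, Step 2 shows that $a(1+T^*T)^{-1}$ is compact for $a\in A$. Finally, $T$ is a cylinder operator over $[0,2)$ and over $(\ell-2,\ell]$. With the collars $[0,1]$ and $[\ell-1,\ell]$, identified as for the cylinder in (R1), it is the required bordism.
\end{proof}

\section{Weights on Kasparov modules}\label{secweights}

\begin{define}\label{defweight}
A \emph{weight} for a normalized Kasparov module $(E,F)$ is an even, positive, locally compact $k\in\End(E)$ with dense range that commutes with $F$ and has the following property. For each $a\in\A$ and each compact $K\subseteq G$ there is a $C$ such that, for all $g\in K$,
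$$aka^*\le Ck,\qquad g(k)\le Ck,\qquad \delta_{a,g}(F)^*\delta_{a,g}(F)\le Ck^{1/2}.$$
We put $D_k=-\frac12F\log k$.
\end{define}

Sums and positive multiples of weights are weights, because the square root is operator monotone. Rescaling $k$ changes $D_k$ by a bounded operator, and $D_k$ is invertible if $\|k\|<1$.

\begin{theorem}\label{thmweights}
The following hold for any $\A$.
\begin{enumerate}
\item If $k$ is a weight for $(E,F)$, then $(E,D_k)$ is a cycle and $\beta[E,D_k]=[E,F]$.
\item The bordism class of $(E,D_k)$ does not depend on the weight $k$.
\item If $(E,D)$ is a cycle with $D$ invertible, then $k=D^{-2}$ is a weight for $(E,D|D|^{-1})$, and $(E,D)$ is bordant to $(E,D_k)$.
\end{enumerate}
\end{theorem}

We prove the three parts in turn.

\subsection{The cycle of a weight}

\begin{proof}[Proof of (1)]
Put $\Delta=-\log k$, a self-adjoint regular operator with core $k^{1/2}E$. Let $k_\eps=k+\eps$ and $\Delta_\eps=-\log k_\eps$. For $\alpha>0$ we have $\Delta_\eps k^\alpha\to\Delta k^\alpha$ in norm as $\eps\to0$.

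Let $a\in\A$ be self-adjoint. Then $ak_\eps a\le Ck_\eps$ with $C$ independent of $\eps$. The entire function $k_\eps^{-z}ak_\eps^z$ is therefore bounded by $C^{1/2}$ on the lines $\operatorname{Re}z=\pm1/2$, and hence between them. Cauchy's estimate at $z=0$ gives $\|[\Delta_\eps,a]\|\le2C^{1/2}$. By (R4), $ak^{1/2}E\subseteq k^{1/4}E$. So $[\Delta,a]$ is defined on the core and is the pointwise limit there of $[\Delta_\eps,a]$. It follows that $a$ preserves $\Dom\Delta$ and that $[\Delta,a]$ is adjointable.

For $g$ in a compact set, $C^{-1}k_\eps\le g(k_\eps)\le Ck_\eps$. Operator monotonicity of the logarithm gives $\|g(\Delta_\eps)-\Delta_\eps\|\le\log C$. By (R4), $k^{1/2}=g(k)^{1/4}z_g$ with $z_g$ uniformly bounded. Hence $g(\Delta_\eps)\xi\to g(\Delta)\xi$ for $\xi\in k^{1/2}E$, uniformly in $g$. Thus $G$ preserves $\Dom\Delta$, and $g(\Delta)-\Delta$ is bounded, self-adjoint and strongly continuous in $g$. So $\Delta$ satisfies ($*$).

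Now
$$2\delta_{a,g}(D_k)=F\delta_{a,g}(\Delta)+\delta_{a,g}(F)g(\Delta).$$
Since $k^{1/2}\le Cg(k)^{1/2}$, (R4) gives $\delta_{a,g}(F)=z_g'\,g(k)^{1/8}$ with $z'_g$ locally bounded. So the last term is the norm limit, locally uniformly in $g$, of the $*$-strongly continuous functions $\delta_{a,g}(F)g(\Delta_\eps)$. Hence $D_k$ satisfies ($*$).

Finally, $(D_k+i)^{-1}$ and $D_k(1+D_k^2)^{-1/2}-F$ are both of the form $\psi_1(k)+\psi_2(k)F$, with $\psi_j$ continuous and $\psi_j(0)=0$. They are therefore locally compact.
\end{proof}

\subsection{Changing the weight}

\begin{proof}[Proof of (2)]
Let $k$ and $k'$ be weights. By Lemma \ref{lembasic} we may assume that both have norm at most $1/4$. By symmetry it is enough to show that $D_k$ is bordant to $D_{k+k'}$. Put
$$k_t=k+\eps(t)k',\qquad \eps(t)=e^{1-1/t},\qquad\eps(0)=0 .$$
This is a weight for the constant module over $C([0,1],B)$. By (1) it defines an invertible cycle, with inverse $2Fh(k_t)$, where $h(x)=-1/\log x$ and $h(0)=0$. The inverse is norm continuous. To apply Theorem \ref{thmpath} we must estimate its derivative.

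Cauchy's formula on the slit plane gives
$$h(x)=\frac1{1-x}-\int_0^\infty\frac{\rho(\lambda)\,\dd\lambda}{x+\lambda},\qquad\rho(\lambda)=\frac1{\pi^2+\log^2\lambda},\qquad 0\le x<1.$$
For $t>0$ we have $0\le\dot k_t=t^{-2}\eps k'\le t^{-2}k_t$. As $\rho(\lambda)/\lambda$ is integrable, dominated convergence shows that $h(k_t)$ is $C^1$ in norm on $(0,1]$, with
$$\frac{\dd}{\dd t}h(k_t)=(1-k_t)^{-1}\dot k_t(1-k_t)^{-1}+\int_0^\infty(k_t+\lambda)^{-1}\dot k_t(k_t+\lambda)^{-1}\rho(\lambda)\,\dd\lambda .$$

The right hand side is an order preserving function of $\dot k_t$. The operator $X=\eps k'$ satisfies both $X\le\eps$ and $X\le k_t$, and $x\mapsto\eps x/(x+\eps)$ is operator monotone. Hence
$$X\le2\eps X(X+\eps)^{-1}\le2\eps k_t(k_t+\eps)^{-1}.$$
The last operator commutes with $k_t$, and $h'(x)=1/(x\log^2x)$. We obtain
$$\Big\|\frac{\dd}{\dd t}h(k_t)\Big\|\le\frac2{t^2}\sup_{0<x\le1/2}\frac{\eps}{(x+\eps)\log^2x}.$$
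For $t\le1/2$, treating $x\le\sqrt\eps$ and $x\ge\sqrt\eps$ separately bounds the supremum by $4/\log^2\eps+\sqrt\eps/\log^22=O(t^2)$. For $t\ge1/2$ it is at most $1/\log^22$. So the derivative is bounded.
\end{proof}

\subsection{Logarithmic dampening}

\begin{proof}[Proof of (3)]
The operator $F=D|D|^{-1}$ is a locally compact perturbation of the bounded transform, so it defines a normalized Kasparov module. Lemma \ref{lemfactor} gives the first two inequalities in Definition \ref{defweight} for $k=D^{-2}$. The strongly convergent formula $\pi F=\sum_\pm\int_0^\infty(D\pm i\lambda)^{-1}\dd\lambda$ gives
$$\delta_{a,g}(F)=-\frac1\pi\sum_\pm\int_0^\infty(D\pm i\lambda)^{-1}\delta_{a,g}(D)(g(D)\pm i\lambda)^{-1}\,\dd\lambda .$$
After multiplication on the right by $|g(D)|^{1/2}$, the integrand is $O((1+\lambda)^{-3/2})$, locally uniformly in $g$. Hence $\delta_{a,g}(F)^*\delta_{a,g}(F)\le Cg(k)^{1/2}\le C'k^{1/2}$, and $k$ is a weight.

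Let $D_t=t^{-1}\arsinh(tD)$ and $D_0=D$. Then $D_1$ is a bounded perturbation of $D_k=F\log|D|$, so it suffices to check the hypotheses of Theorem \ref{thmpath}. We have $D_t^{-1}=D^{-1}q(tD)$ with $q(y)=y/\arsinh y$ and $q'\in C_0(\R)$. Thus $D_t^{-1}$ is locally compact and norm continuous, and its derivative $q'(tD)$ is bounded and norm continuous for $t>0$.

It remains to prove ($*$) on $C([0,1],E)$. The submodule $D^{-1}C([0,1],E)$ is a core, and it is invariant under $\A$ and $G$. For the probability measure $\dd\nu=\frac2\pi\lambda^{-2}\arcosh\lambda\,\dd\lambda$ on $[1,\infty)$ we have
$$t^{-1}\arsinh(tx)=\frac12\sum_\pm\int\frac{x}{1\pm itx/\lambda}\,\dd\nu(\lambda).$$
(Integrate by parts in $\lambda$ and differentiate in $x$.) On the core this yields
$$\delta_{a,g}(D_t)=\frac12\sum_\pm\int(1\pm itD/\lambda)^{-1}\delta_{a,g}(D)(1\pm itg(D)/\lambda)^{-1}\,\dd\nu(\lambda),$$
which is bounded and jointly $*$-strongly continuous in $(t,g)$. The case $g=e$ shows that $\A$ preserves the domain.

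For the action of $G$, we use that, up to absolute multiplicative constants,
$$t^{-2}\arsinh^2(tx)\asymp\int_1^\infty\frac1{t^2+\lambda^2x^{-2}}\,\frac{1+\log\lambda}{\lambda}\,\dd\lambda .$$
Indeed, after multiplication by $t^2$ both sides behave like $(tx)^2$ for small $tx$ and like $\log^2|tx|$ for large $tx$. From $k\le Cg(k)$ with $C\geq1$ we get $(t^2+\lambda^2g(k))^{-1}\le C(t^2+\lambda^2k)^{-1}$ for $t>0$. Consequently $\|g(D_t)\xi\|\le C'\|D_t\xi\|$ for $\xi\in\Dom D$, uniformly in $t$. So $G$ preserves the domain as well.
\end{proof}

\section{The bounded transform for strictly $\sigma$-compact $\A$}\label{seciso}

In this section we prove Theorem \ref{thmiso}. The main step is to construct weights.

Fix a countable approximate unit $(v_n)$ of $\K(E)$ consisting of positive contractions. Call a bounded set $S\subseteq\End(E)$ \emph{tight} if $\sup_{x\in S}\|(1-v_n)bx\|\to0$ for each $b\in A$. This holds if, for each $b$, every $bx$ is a sum of at most three products $cy$, where $c$ lies in a fixed precompact subset of $\K(E)$ and $y$ in a fixed bounded set. Finite unions of tight sets are tight. So is $\bigcup_m m^{-1}S_m$ when the $S_m$ are tight and uniformly bounded.

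\begin{lemma}\label{lemtight}
If $S$ is tight and $\|x\|\le r$ on $S$, there is a locally compact $k\ge0$ with $\|k\|\le3r^2$ and $xx^*\le k$ for all $x\in S$.
\end{lemma}

\begin{proof}
We may take $r=1$. Choose a strictly positive $h\in A$ and real functions $\psi_n\in C_c(0,\infty)$ with locally finite supports and $\sum_{n\ge1}\psi_n^2=1$. Put $d_n=\psi_n(h)$. Let $\xi_1,\xi_2,\dots$ generate $E$. Pick $v_n'$ from the approximate unit so that
$$\|(1-v'_n)d_nx\|\le2^{-n-2}\quad(x\in S),\qquad\|(1-v'_n)d_n\xi_j\|\le2^{-n}\quad(j\le n).$$
The series $\sum d_n(1-v'_n)d_n$ has positive contractive partial sums and converges on the generators. It thus converges strongly to a positive contraction, which we write as $1-u$. We have $\|(1-u)x\|\le1/4$ on $S$. If $e=\chi(h)$ with $\chi\in C_c(0,\infty)$, then $eu=\sum ed_nv_n'd_n$ is a finite sum of compact operators. Hence $u$ is locally compact, and it follows that $(1-u)S$ is again tight.

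Iterating, we obtain locally compact positive contractions $u_0,u_1,\dots$ such that each $x\in S$ can be written as $x=\sum_{j\ge0}u_jx_j$ with $\|x_j\|\le4^{-j}$. By the Cauchy--Schwarz inequality,
$$xx^*\le2\sum_j2^ju_jx_jx_j^*u_j\le2\sum_j8^{-j}u_j^2=:k.\qedhere$$
\end{proof}

\begin{prop}\label{propexist}
Let $\A$ be strictly $\sigma$-compact and let $(E,F)$ be a normalized Kasparov module. Let $\mathcal U=\mathcal U^*\subseteq\mathfrak D(E)$ be a norm compact set of contractions containing $F$. Then $(E,F)$ has a weight $k$ such that, for all $T\in\mathcal U$,
$$TkT^*\le13k,\qquad\delta_{a,g}(T)^*\delta_{a,g}(T)\le Ck^{1/2}.$$
Here $C$ depends only on $a\in\A$ and on a compact set containing $g$.
\end{prop}

\begin{proof}
Scale the sets $L_m$ so that their norms tend to zero, and take their union. This gives a set of contractions $L=L^*$ with $\A\subseteq\C L$ and $bL$ precompact for all $b\in A$. Let $K_m\subseteq G$ be compact sets such that every compact set lies in one of them.

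For $b\in A$, $a\in L$, $g\in K_m$ and $T\in\mathcal U$ we have
$$b\,\delta_{a^*,g}(T^*)^*=b(T-g(T))a-[T,ba]+[T,b]a .$$
The operators $b(T-g(T))$, $[T,ba]$ and $[T,b]$ range over precompact subsets of $\K(E)$. So if $h_0\in\K(E)$ is a strictly positive contraction, then
$$S_0=\{h_0\}\cup\bigcup_m\{\tfrac1{2m}\delta_{a,g}(T)^*:a\in L,\ g\in K_m,\ T\in\mathcal U\}$$
is tight. If $k\ge0$ is locally compact, the set
$$S(k)=Lk^{1/2}\cup\,\mathcal Uk^{1/2}\cup\bigcup_m\{m^{-1}g(k)^{1/2}:g\in K_m\}$$
is tight as well. Indeed, $bLk^{1/2}$ is a precompact set of compact operators. The operators $bTk^{1/2}=Tbk^{1/2}-[T,b]k^{1/2}$ and $b\,g(k)^{1/2}=g(g^{-1}(b)k^{1/2})$ are compact and depend norm continuously on $T$ and $g$.

Apply Lemma \ref{lemtight} to $S_0$ to obtain $k_0$, and inductively to $S(k_n)$ to obtain $k_{n+1}$. At each stage, replace the operator obtained by the sum of its conjugates by $1,F,\gamma,F\gamma$ (only $1,F$ in the odd case). This increases the operator, keeps it locally compact, and makes it commute with $F$ and $\gamma$. We then have $\|k_{n+1}\|\le12\|k_n\|$, so
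$$k=\sum_{n\ge0}13^{-n}k_n$$
converges in norm. It is locally compact, and it has dense range by (R4) since $k\ge h_0^2$. By construction, for $a\in L$, $T\in\mathcal U$ and $g\in K_m$,
$$aka^*\le13k,\quad TkT^*\le13k,\quad g(k)\le13m^2k,\quad\delta_{a,g}(T)^*\delta_{a,g}(T)\le4m^2k .$$
Since $k\le\|k\|^{1/2}k^{1/2}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmiso}]
For a normalized Kasparov module, choose a weight by Proposition \ref{propexist} and put
$$\Lambda(E,F)=[E,D_k]\in\Omega^G_*(\A,B).$$
By Theorem \ref{thmweights}(2) this is independent of the choice. It is therefore additive and invariant under unitary equivalence. If $(E,F)$ is degenerate, the countable direct sum of copies of it is a normalized Kasparov module that absorbs $(E,F)$. Hence $\Lambda(E,F)=0$.

To prove invariance under operator homotopy, it suffices to compare normalized modules $(E,F_0)$ and $(E,F_1)$ with $\|F_0-F_1\|<2$. The even unitary $F_1F_0$ does not have $-1$ in its spectrum. So $H=-\frac i2\log(F_1F_0)$ is an even self-adjoint element of $\mathfrak D(E)$, and it anticommutes with $F_0$. With $U_t=e^{itH}$, the path $F_t=U_tF_0U_t^*=e^{2itH}F_0$ joins $F_0$ to $F_1$.

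Apply Proposition \ref{propexist} to $F_0$ and $\mathcal U=\{F_t,U_t,U_t^*:t\in[0,1]\}$, and scale the resulting weight so that $\|k\|<1$. The operators $k_t=U_tkU_t^*$ commute with $F_t$ and satisfy $k/13\le k_t\le13k$. They therefore form a weight for $(F_t)$ over $C([0,1],B)$. The associated cycle $U_tD_kU_t^*$ has a norm smooth inverse, and Theorem \ref{thmpath} gives $\Lambda(E,F_0)=\Lambda(E,F_1)$.

By (R3), $\Lambda$ descends to $KK^G_*(A,B)$. Theorem \ref{thmweights}(1) says that $\beta\Lambda$ is the identity. Lemma \ref{lembasic}(3) and Theorem \ref{thmweights}(3) say that $\Lambda\beta$ is the identity.
\end{proof}

\section{Examples of admissible algebras}\label{secex}

\begin{proof}[Proof of Corollary \ref{corex}]
(1) Let $L_m$ consist of the functions in $\Lip_0(X)$ whose supremum norm and Lipschitz constant are at most $m$. For $b\in C_0(X)$, the set $bL_m$ is bounded, equicontinuous and uniformly small at infinity. It is precompact by the Arzel\`a--Ascoli theorem.

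(2) The span of countably many precompact sets is a countable union of precompact sets. This covers the first two examples. For a Lie groupoid, use countably many compact subsets of charts and, for each, the smooth functions supported there with $C^1$-norm at most one. These sets are precompact in the supremum norm, and hence in the $C^*$-norm. The \'etale groupoid algebras of \cite[Section 13]{DGM2} are treated in the same way, using bisections and $C^1$-balls on finite-dimensional cubes.

(4) Let $u_g\in\M(A\rtimes G)$ be the canonical unitaries and let $b\in A\rtimes G$. By Cohen's factorization theorem, $b=b'b''$ with $b'\in A\rtimes G$ and $b''\in A$. Hence $\{bau_g:a\in L_m,\ g\in K\}$ is precompact for compact $K\subseteq G$. If $f$ is supported in $K$ and takes values in $L_m$, then $bf=\int bf(g)u_g\,\dd g$ lies in a fixed multiple of the closed absolutely convex hull of this set. That hull is compact.

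(3) For $C_c(G)$, take $A=\C$ in (4). If $w\ge1$ tends to infinity, then $\{bu_g/w(g):g\in G\}$ is precompact. Its closed absolutely convex hull contains $bf$ for every $f$ in the unit ball of $L^1(G,w)$.
\end{proof}

The unit ball of $\Lip_0(\R)$ is not norm precompact. By Baire's theorem this algebra is not $\sigma$-compact in norm, which is why we work with the strict topology.

\begin{ex}\label{exbeurling}
Let $w\ge1$ be a symmetric submultiplicative weight on $\Z$. Then \emph{$\ell^1(\Z,w)\subseteq C(S^1)$ is $\Omega_*$-admissible if and only if $w\to\infty$.}

One direction is Corollary \ref{corex}(3). Suppose instead that $w(n_j)$ is bounded for a sequence $n_j\to\infty$, and consider an odd cycle $(H,D)$ over $\C$. By Lemma \ref{lembasic} we may assume that the action is unital, so $D$ has compact resolvent. The closed graph theorem gives $\|[D,z^{n_j}]\|\le C$ for all $j$, where $z$ is the coordinate on $S^1$. The spectral flow along the segment from $D$ to $z^{-n_j}Dz^{n_j}$ is then at most, in absolute value, the number of eigenvalues of $D$ in $[-C,C]$. It equals $\pm n_j$ times the index pairing of $D$ with $z$. That pairing must vanish, so $\beta$ does not map onto $K^1(C(S^1))=\Z$.
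\end{ex}

\section{A converse to the Baaj--Julg lifting theorem}\label{seclift}

From now on $G$ is trivial. To prove Theorem \ref{thmlift} we need to detect compactness by commutators.

\begin{lemma}\label{lemhadwin}
Let $Y\subseteq A$ be bounded and not precompact. There exist $x_n\in Y$, Hilbert space representations $\rho_n$ of $A$, and positive contractions $W_n$ such that
$$\|[W_n,\rho_n(a)]\|\to0\quad\text{for all }a\in A,\qquad\liminf_n\|[W_n,\rho_n(x_n)]\|>0.$$
\end{lemma}

\begin{proof}
Let $V_n$ be increasing finite-dimensional subspaces of the unitization $A^+$ with dense union. There are $c>0$ and $x_n\in Y$ with $\operatorname{dist}(x_n,V_n)\ge c$. Choose functionals $\omega_n$ of norm one on $A^+$ that vanish on $V_n$ and satisfy $|\omega_n(x_n)|\ge c$. Then $\omega_n\to0$ weak$^*$. Write $\omega_n=\langle\eta_n,\rho_n(\cdot)\xi_n\rangle$, with unital representations $\rho_n$ and unit vectors $\xi_n,\eta_n$. After passing to a subsequence, the states $\langle\xi_n,\rho_n(\cdot)\xi_n\rangle$ converge weak$^*$. Let $(\rho,\xi)$ be the GNS representation of the limit.

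By perturbing a quasicentral approximate unit of the compact operators, we find finite sums
$$u_j=\sum_i|\rho(y_{ij})\xi\rangle\langle\rho(y_{ij})\xi|,\qquad y_{ij}\in A^+,$$
such that $\|u_j\|<1$, $u_j\xi\to\xi$ and $\|[u_j,\rho(a)]\|\to0$ for all $a\in A$. Define $u_{j,n}$ by the same formula with $(\rho_n,\xi_n)$ in place of $(\rho,\xi)$. The norm of a finite sum of rank one operators depends continuously on the Gram matrix of the vectors involved. For fixed $j$ and $n\to\infty$ we therefore have
$$\|u_{j,n}\|\to\|u_j\|,\quad\|[u_{j,n},\rho_n(a)]\|\to\|[u_j,\rho(a)]\|,\quad\|u_{j,n}\xi_n-\xi_n\|\to\|u_j\xi-\xi\|.$$
Moreover $\|u_{j,n}\eta_n\|\to0$, since $\omega_n(y_{ij})\to0$.

A diagonal argument gives, along a subsequence, positive contractions $W_n$ that asymptotically commute with each $\rho_n(a)$ and satisfy $\|W_n\xi_n-\xi_n\|\to0$ and $\|W_n\eta_n\|\to0$. Then $\langle\eta_n,[\rho_n(x_n),W_n]\xi_n\rangle=\omega_n(x_n)+o(1)$.
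\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlift}]
If (1) holds, take a weight with $\|k\|<1$ from Proposition \ref{propexist} and put $D=D_k$.

Assume (2). Let $Q$ be the universal unital $C^*$-algebra generated by $A$ and a self-adjoint unitary $F$. Let $B\subseteq Q$ be the closed ideal generated by the commutators $[F,a]$, $a\in A$. Then $(B,F)$ is a normalized odd Kasparov $(A,B)$-module. By (2) and Theorem \ref{thmweights}(3), it has a weight $k\in\M(B)$. Hence $\A$ is the union of the sets
$$L_m=\{a\in\A:\|a\|\le m,\ [F,a][F,a]^*\le mk^{1/2}\}.$$

Suppose that some $bL_m$ is not precompact. Apply Lemma \ref{lemhadwin} to this set, and write $x_n=ba_n$ with $a_n\in L_m$. Let $\pi_n$ be the representation of $Q$ in which $A$ acts by $\rho_n\oplus\rho_n$ and $F$ acts by the matrix \eqref{dilation} formed from $W_n$. The elements $z\in Q$ with $\|\pi_n(z)\|\to0$ form a closed ideal containing every $[F,a]$, so this ideal contains $B$. In particular it contains $z=bk^{1/2}b^*$. Since $b[F,a_n][F,a_n]^*b^*\le mz$ in $B$,
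$$\|\pi_n([F,ba_n])\|\le(m\|\pi_n(z)\|)^{1/2}+m\|\pi_n([F,b])\|\to0 .$$
But the upper left entry of $\pi_n([F,ba_n])$ is $[W_n,\rho_n(x_n)]$, a contradiction.
\end{proof}

\section{Split exactness and admissibility}\label{secchar}

We first show that admissibility does not imply strict $\sigma$-compactness.

\begin{ex}\label{excone}
Let $A'$ be a separable unital $C^*$-algebra and put
$$\A=\{f\in C^1([0,1],A'):f(0)=0\}\subseteq A=C_0((0,1],A').$$
For $f\in\A$ let $f_t(s)=f(ts)$. The map $t\mapsto f_t$ is continuous into $\A$ and $C^1$ into $A$. For any cycle, $\|[D,f]\|\le C\|f\|_{C^1}$ by the closed graph theorem. Let $f$ act on the cylinder $\Psi(D)$ by $f_{\tau(t)}$ at time $t$, with $\tau$ as in Lemma \ref{lembasic}. This is a bordism from the given cycle to one with zero action, as in \cite[Subsection 6.4]{DGM2}. So $\Omega_*(\A,B)=0=KK_*(A,B)$ for all $B$, and $\A$ is admissible.

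Evaluation at $1$ maps $\A$ onto $A'$. If $\A$ were strictly $\sigma$-compact, taking $b$ with $b(1)=1$ would show that $A'$ is $\sigma$-compact. This fails when $A'$ is infinite-dimensional.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thmchar}]
The implication (1)$\Rightarrow$(2) follows from exactness of $KK$-theory \cite[Theorem 19.5.7]{Bla}, and (2)$\Rightarrow$(3) is formal. Assume (3).

It is enough to treat separable $B$. Indeed, Kasparov modules and their homotopies are induced from separable subalgebras of $B$. The same holds for Kasparov modules with a weight, because the inequalities in Definition \ref{defweight} survive restriction to an invariant submodule. By Lemma \ref{lembasic} and Theorem \ref{thmweights}, such modules represent all bordism classes.

For $j\in\{0,1\}$ write $H_j=\Omega_j(\A,-)$. This functor is stable by (R2) and split exact by assumption. Higson proved that every stable split exact functor from separable $C^*$-algebras to abelian groups is homotopy invariant \cite[Theorem 3.2.2]{Hig2}, and hence factors through the category $KK$ \cite[Theorem 4.5]{Hig1}. Morphisms in $KK$ are composites of $*$-homomorphisms and inverses of $*$-homomorphisms that are $KK$-equivalences \cite{Cu}. So $\beta$ commutes with the action of $KK$.

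Let $A_0=A$ and $A_1=C_0(\R,A)$. Consider the classes $\iota_0=[A_0,0]\in H_0(A_0)$ and $\iota_1=[A_1,r]\in H_1(A_1)$, where $r$ is the coordinate on $\R$. Their bounded transforms are the identity and a Bott element, so both are invertible. It follows that the map
$$KK(A_j,B)\to H_j(B),\qquad\alpha\mapsto\alpha_*\iota_j,$$
becomes bijective after composition with $\beta$. Denote its image by $H'_j(B)$. These subgroups are preserved by the action of $KK$, and we need to show that $H_j'=H_j$.

Let $x=[E,D_k]\in H_j(B)$, where $k$ is a weight for $(E,F)$. In the even case, use $F$ to write $E=E_0\oplus E_0$ with $F$ the flip. In the odd case put $E_0=E$. Let $J=\K(E_0)$. The same operators define a class over $J$, which maps to $x$ under the inclusion $J\subseteq B\otimes\K$ given by Kasparov's stabilization theorem. We may thus assume $B=E_0=J$.

We now construct an algebra $M$ containing $J$ as an ideal, a normalized Kasparov module $(\tilde E,\tilde F)$ over $M$, and multipliers $\tilde k$ and $w$ of $M$.

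\emph{Even case.} Here $A$ acts by $\varphi_+\oplus\varphi_-$, with $\varphi_\pm:A\to\M(J)$ equal modulo $J$, and $k=k_0\oplus k_0$. Put
$$M=\{(m,a)\in\M(J)\oplus A:m-\varphi_+(a)\in J\}.$$
The maps $s_\pm(a)=(\varphi_\pm(a),a)$ both split the extension $0\to J\to M\to A\to0$. Let $\tilde E=M\oplus M$ with the action $s=s_+\oplus s_-$, let $\tilde F$ be the flip, and put $\tilde k=(k_0,0)$ and $w=1$.

\emph{Odd case.} Here $A$ acts by $\varphi:A\to\M(J)$. With $P_\pm=(1\pm F)/2$, put
$$M=\{(m,f_+,f_-)\in\M(J)\oplus C_0([0,\infty),A)^{\oplus 2}:m-P_+\varphi(f_+(0))-P_-\varphi(f_-(0))\in J\}.$$
This is an extension of a contractible algebra by $J$, and compression by $P_\pm$ gives a completely positive splitting. Let $\tilde E=M$ and define the multipliers
$$s(a)=(\varphi(a),a,a),\quad\tilde F=(F,1,-1),\quad\tilde k=(k,0,0),\quad w=(1,e^{-2r},e^{-2r}).$$

In both cases the inclusion $i:J\to M$ has a left inverse in $KK$, by exactness of $KK$-theory. So it suffices to prove that $i_*x\in H'_j(M)$.

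The multiplier $w$ is central with dense range, and $s(a)w$ is compact on $\tilde E$. Also $\tilde k\le\|k\|w$, and $[\tilde F,s(a)]$ is just $[F,a]$, regarded as an operator with entries in $J$. It follows that $w$ is a weight for $(\tilde E,\tilde F)$. It also follows that $\tilde k+tw$ is a weight for $\tilde F$ on the $C([0,1],M)$-module
$$\{\xi\in C([0,1],\tilde E):\xi(0)\in\tilde EJ\};$$
its range is dense because this is true in each fibre. Evaluation at $t=0$ gives $i_*x$. Homotopy invariance and Theorem \ref{thmweights}(2) now yield
$$i_*x=[\tilde E,D_{\tilde k+w}]=[\tilde E,D_w].$$

The operator $D_w$ is $0$ in the even case, and it is the central multiplier $(0,r,-r)$ in the odd case. It therefore defines a cycle on $\{\xi\in C([0,1],\tilde E):\xi(0)\in\overline{s(A)\tilde E}\}$. By homotopy invariance we may replace $\tilde E$ by $\overline{s(A)\tilde E}$. In the even case the resulting class is $s_{+*}\iota_0-s_{-*}\iota_0$. In the odd case it is $\psi_*\iota_1$, where $\psi:A_1\to M$ is the $*$-homomorphism $\psi(f\otimes a)=f(D_w)s(a)$. Thus $i_*x\in H'_j(M)$, as required.
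\end{proof}

\end{document}
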